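# Optimal paths of Jackson networks at every load and every time horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhalskii showed that, in an ergodic Jackson network with free terminal time, the most likely path to a large state is the reversed fluid path of the dual network. We solve the problem for every irreducible open Jackson network, stable or not, and every prescribed time. The cost is the Legendre transform of one explicit convex function. The optimal path is unique and is the reversed fluid path of an explicit tilted network. We also estimate the transition probabilities from the empty state up to constant factors in interior directions, and prove Gaussian concentration around the optimal path given the exact endpoint. Finally, we compute the essential spectral radius of every ergodic Jackson network, which Ignatiouk-Robert and Tibi left open.

## 1. Setting and previous results

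There are $K$ single-server nodes, with Poisson arrival rates $\lambda_k\ge0$, exponential service rates $\mu_k>0$ and routing matrix $P$. Node $0$ is the outside. Indices $k,l$ range over $1,\dots,K$, and $i,j$ over $0,\dots,K$. Put
$$p_{k0}=1-\sum_lp_{kl},\qquad \kappa_{0l}=\lambda_l,\qquad \kappa_{kj}=\mu_kp_{kj},\qquad \kappa_{00}=0,\qquad \Lambda=\sum_k\lambda_k .$$
Let $e_k$ be the unit vectors and $e_0=0$. The queue-length process $Q$ jumps by $e_j-e_i$ at rate $\kappa_{ij}$ whenever the result lies in $\mathbb Z_+^K$. We take $p_{kk}=0$, since immediate feedback can be absorbed into $\mu_k$ without changing $Q$ or the action below.

Our only assumption is that the graph with edges $\{(i,j):\kappa_{ij}>0\}$ is strongly connected, that is, $Q$ is irreducible. Sums over $ij$ run over these edges. Set
$$G=(I-P)^{-1},\qquad \nu=G^{\mathsf T}\lambda,\qquad \rho_k=\nu_k/\mu_k,\qquad \theta_k^*=-\log\rho_k .$$
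We write $|\cdot|$ for the maximum norm. Inequalities, positive parts and products such as $ba$ are componentwise.

Let $\ell(f|g)=f\log(f/g)-f+g\ge0$, with $\ell(0|g)=g$ and $\ell(f|0)=\infty$ for $f>0$. Call $(f,b)$ *admissible* for $(x,v)\in\mathbb R_+^K\times\mathbb R^K$ if
$$f_{ij}\ge0,\qquad \sum_{ij}f_{ij}(e_j-e_i)=v,\qquad b\in[0,1]^K,\qquad b_k=1\text{ whenever }x_k>0 .$$
With $b_0=1$, define
$$L(x,v)=\min_{(f,b)\text{ admissible}}\ \sum_{ij}\ell(f_{ij}|b_i\kappa_{ij}),\qquad \mathcal I_T(q)=\int_0^TL(q,\dot q)\,dt .$$
The minimum is attained, by lower semicontinuity and coercivity in $f$. *Paths* $q$ are absolutely continuous and take values in $\mathbb R_+^K$.

This is the large deviation action of [P07] and [P19, Theorem 1.1]. Indeed, if $f_{kj}=d_k\varrho_{kj}$ with $\sum_j\varrho_{kj}=1$, the terms with $i=k$ add up to $\ell(d_k|b_k\mu_k)+d_k\sum_j\ell(\varrho_{kj}|p_{kj})$. Minimising over $b_k$ gives the formula there. Other forms of the rate function appear in [AD, I00]. Define
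$$V_T(r)=\inf\{\mathcal I_T(q):q(0)=0,\ q(T)=r\},\qquad V(r)=\inf_{T>0}V_T(r).$$

The best previous results known to me are the following.

* **Free time, stable networks.** If all $\rho_k<1$ and all $\lambda_k>0$, then $V(r)=\theta^*\cdot r$. Up to time spent at the origin, the unique optimal path is the reversed fluid path of the dual network [P19, Theorem 3.1]. That paper also proves a conditional law of large numbers, given that the scaled endpoint is near $r$. Earlier time-reversal arguments are in [AHT, SW, MR, C].
* **Renewal arrivals and services.** For stable networks, [P25] proves the stationary large deviation principle, and [P26] studies free-time optimal paths for two and three stations.
* **Unstable networks.** Their typical behaviour is described in [GM], and recurrence at critical load is classified in [Po].
* **Fixed time.** For queues in series there is a determinantal formula for the transition probabilities [DW].
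* **Essential spectral radius.** It was computed for $K\le2$ in [I06]. Bounds for general $K$, which coincide for special routing matrices, are in [IT].

## 2. New results

For $\theta\in\mathbb R^K$, with $\theta_0=0$, put
$$F_{ij}=\kappa_{ij}e^{\theta_j-\theta_i},\qquad a_j=\sum_iF_{ij},\qquad a=(a_1,\dots,a_K).$$
The usual interior Hamiltonian is $H(\theta)=a_0-\Lambda+\sum_k(a_k-\mu_k)$. We use the convex function
$$\mathcal H(\theta)=a_0(\theta)-\Lambda+\sum_k\big(a_k(\theta)-\mu_k\big)^+ .$$

The *backward network* of $\theta$ is the Jackson network that moves a customer from $j$ to $i$ at rate $F_{ij}$. It has arrival rates $\tilde\lambda_k=F_{k0}$ and service rates $a_k$. The transpose of its routing matrix is $U_{kl}=F_{kl}/a_l$. Put $R=I-U$. By strong connectivity, $U$ has spectral radius below $1$, $R^{-1}\ge0$, and $R^{-1}\tilde\lambda>0$.

The *fluid path* of this network from $r$ is $z=\xi+Ry$, where
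$$\xi(s)=r+s(\tilde\lambda-Ra),\qquad y(s)=\big(Uy(s)-\xi(s)\big)^+ .\tag{1}$$
Lemma 6 shows that this is well defined and agrees with the usual fluid limit.

**Theorem 1 (every load, every horizon).** Let $T>0$ and $r\in\mathbb R_+^K$.

(a) We have
$$V_T(r)=\max_{\theta\in\mathbb R^K}\{\theta\cdot r-T\mathcal H(\theta)\}.$$
The maximiser $\theta(r/T)$ is unique and satisfies $a\ge\mu$.

(b) There is exactly one optimal path. It is $q_{T,r}(t)=z(T-t)$, where $z$ is the fluid path from $r$ of the backward network of $\theta(r/T)$.

(c) For each $k$ there is $t_k\in[0,T]$ such that the $k$th coordinate of $q_{T,r}$ vanishes on $[0,t_k]$ and is positive and concave on $(t_k,T)$. Apart from a possible initial rest at the origin, the path has at most $K$ linear pieces.

**Theorem 2 (free time).** Let $r\ne0$. Then $V(r)=\max\{\theta\cdot r:\mathcal H(\theta)\le0\}$.

(a) If all $\rho_k\le1$, then $V(r)=\theta^*\cdot r$. Moreover $V_T(r)=V(r)$ if and only if
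$$T\ge T^*(r):=\max_k\frac{\rho_k\sum_lG_{kl}r_l/\nu_l}{1-\rho_k},$$
where $0/0=0$ and $c/0=\infty$ for $c>0$. For these $T$ the backward network is the dual network.

(b) If some $\rho_k>1$, then $V(r)>\theta^*\cdot r$. Exactly one duration $T$, and hence exactly one path, is optimal.

The cost and path of [P19, Theorem 3.1] are the case $\max_k\rho_k<1$, $T\ge T^*(r)$.

The next theorem concerns the unscaled process. Write $\|\cdot\|$ for the supremum norm on $[0,t]$, and put
$$\delta_k=a_k(\theta(x/t))-\mu_k\ge0,\qquad \Delta(t,x)=\prod_k\frac1{1+\delta_k\sqrt t}.$$

**Theorem 3 (exact endpoints).** Fix $B<\infty$. There are $c,C>0$ such that the following hold for all $t\ge2$ and $x\in\mathbb Z_+^K$ with $|x|\le Bt$.

(a) For $0\le u\le\sqrt t$,
$$\mathbb P_0\big(Q(t)=x,\ \|Q-q_{t,x}\|\ge u\sqrt t\big)\le C\,\Delta(t,x)\,e^{-V_t(x)}e^{-cu^2}.$$

(b) $\mathbb P_0(Q(t)=x)\ge t^{-C}e^{-V_t(x)}$.

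(c) For every $\varepsilon>0$ there is $c_\varepsilon>0$, independent of $t$ and $x$, such that $\min_kx_k\ge\varepsilon t$ implies
$$\mathbb P_0(Q(t)=x)\ge c_\varepsilon\,\Delta(t,x)\,e^{-V_t(x)} .$$

Thus, in interior directions, $\mathbb P_0(Q(t)=x)$ is within constant factors of $\Delta e^{-V_t(x)}$. This holds uniformly across the transitions where some $\delta_k$ vanishes. In the same range, given $Q(t)=x$, the distance to the optimal path is $O(\sqrt t)$ with Gaussian tails. Up to the boundary, it is $O(\sqrt{t\log t})$ with probability tending to one.

For the last result, let $\tau_E$ be the hitting time of a set $E$. As in [I06, IT], the *essential spectral radius* $r_e^*$ is the infimum of those $\varrho>0$ for which some finite $E$ satisfies
$$\int_0^\infty\varrho^{-t}\,\mathbb P_x(Q(t)=y,\ \tau_E>t)\,dt<\infty\qquad\text{for all }x,y\notin E .$$

**Theorem 4 (time away from the origin).** Suppose that all $\rho_k<1$, and put
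$$\gamma=\min_k\frac{(\sqrt{\mu_k}-\sqrt{\nu_k})^2}{G_{kk}} .$$

(a) Every path satisfies
$$\mathcal I_T(q)\ge\tfrac12\theta^*\cdot(q(T)-q(0))+\gamma\,\mathrm{Leb}\{t\le T:q(t)\ne0\}.$$

(b) Let $x,r\in\mathbb R_+^K$ and $T>\theta^*\cdot(x+r)/(2\gamma)$. There is a unique optimal path from $x$ to $r$ in time $T$, and it costs $\theta^*\cdot r$. It follows the fluid path of the original network to $0$, rests there, and then follows $q_{T^*(r),r}$. The last part is empty if $r=0$.

(c) $\log r_e^*=-\gamma$.

Ignatiouk-Robert and Tibi proved that $\log r_e^*\ge-\gamma$ for every irreducible ergodic Jackson network [IT, Theorem 3], and raised the question of equality. We use their inequality and prove the reverse one.

## 3. Three lemmas

**Lemma 5.** For $v\in\mathbb R_+^K$, the function $\theta\cdot v-\mathcal H(\theta)$ has a unique maximiser $\theta(v)$, which is continuous in $v$. It is characterised by
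$$a_k=\max(\mu_k,d_k)\quad\text{for all }k,\qquad\text{where } d=R^{-1}(\tilde\lambda+v).\tag{2}$$

*Proof.* Choose $k$ with $|\theta_k|=|\theta|$. Along a simple route from $0$ to $k$ or from $k$ to $0$, some edge has $\theta_j-\theta_i\ge|\theta|/K$. Hence $\mathcal H\ge H\ge ce^{|\theta|/K}-C$. So maximisers exist and are locally bounded in $v$.

Differentiation gives $\nabla a_0=-\tilde\lambda$ and $\partial a_l/\partial\theta_k=R_{kl}a_l$. Therefore the subdifferential $\partial\mathcal H(\theta)$ consists of the vectors $R(\beta a)-\tilde\lambda$, where $\beta\in[0,1]^K$, $\beta_k=0$ if $a_k<\mu_k$, and $\beta_k=1$ if $a_k>\mu_k$.

Such a vector equals $v$ exactly when $\beta a=d$. Since $d\ge R^{-1}\tilde\lambda>0$, the case $a_k<\mu_k$ is excluded. The remaining conditions are (2).

For uniqueness, let $\theta$ be a maximiser and $\beta=d/a\in(0,1]^K$. The function
$$\eta\mapsto a_0(\eta)-\Lambda+\sum_k\beta_k\big(a_k(\eta)-\mu_k\big)$$
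lies below $\mathcal H$, equals it at $\theta$, and has gradient $v$ there. It is strictly convex because the edge vectors $e_j-e_i$ span $\mathbb R^K$. Hence no other point is a maximiser. Continuity follows from uniqueness and local boundedness. ∎

*Example.* For queues in series, $d_k=a_0+v_k+\dots+v_K$ and $a_0a_1\cdots a_K=\lambda_1\mu_1\cdots\mu_K$. So (2) reduces to one monotone scalar equation,
$$a_0\prod_k\max\Big(1,\frac{a_0+v_k+\dots+v_K}{\mu_k}\Big)=\lambda_1 .$$

We next recall the reflection map of [HR]. Let $\xi$ be càdlàg with $\xi(0)\ge0$. A càdlàg pair $(z,y)$ *solves the reflection problem* for $\xi$ if $z=\xi+Ry\ge0$, $y$ is nondecreasing, $y(0)=0$, and $\int z_k\,dy_k=0$ for all $k$. Skorokhod's one-dimensional formula gives
$$y_k(s)=\sup_{u\le s}\big((Uy)_k(u)-\xi_k(u)\big)^+ .$$
For two solutions, it follows that $(\|y_k-y_k'\|)_k\le R^{-1}(\|\xi_k-\xi_k'\|)_k$. Hence
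$$\|z-z'\|\le C\|\xi-\xi'\|,\tag{3}$$
with $C$ locally bounded as a function of $\theta$.

The next lemma is standard fluid theory (compare [CM]). It applies to any open Jackson network with data $(\tilde\lambda,a,U)$, including the original one.

**Lemma 6.** Equation (1) has a unique solution $y(s)$, and $(z,y)$ solves the reflection problem for $\xi$. Moreover:

(i) Each $y_k$ is convex and nondecreasing, and $y_kz_k=0$. The function $y$ is affine on every interval where $J(s)=\{k:y_k(s)>0\}$ is constant.

(ii) The path $z$ is the only path from $r$ that satisfies, for almost every $s$,
$$\dot z=\tilde\lambda-R(ba)\quad\text{for some }b\in[0,1]^K\text{ with }b_k=1\text{ whenever }z_k>0.\tag{4}$$
For this path, $b_k=1-\dot y_k/a_k$.

*Proof.* The $n$th iterate of $y\mapsto(Uy-\xi(s))^+$ has componentwise Lipschitz matrix $U^n$, which tends to $0$. So there is a unique fixed point $y(s)$. It is Lipschitz in $s$, and it is the limit of the iterates started from $0$.

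Every iterate is nonnegative, convex in $s$, and zero at $s=0$. So is $y$, which is therefore nondecreasing. The fixed-point equation says that $y\ge0$, $z\ge0$ and $y_kz_k=0$. Thus $(z,y)$ solves the reflection problem. Where $J(s)=J$, we have $y_J=-(R_{JJ})^{-1}\xi_J$. This proves (i).

Put $b=1-\dot y/a\le1$. Where $J(s)=J$, we have $b_k=1$ for $k\notin J$, and $\dot z_J=0$ gives
$$(ba)_J=(R_{JJ})^{-1}\big(\tilde\lambda_J+U_{JJ^c}a_{J^c}\big)\ge0 .$$
So $z$ satisfies (4).

Conversely, in (4) the vector $b$ is an affine function of $\dot z$, hence measurable. Any solution of (4) then solves the reflection problem with $y(s)=\int_0^s(1-b)a$. Uniqueness follows from (3). ∎

The key step compares the cost of a flow with the cost of the reversed flow in the backward network. It needs no stationary distribution.

**Lemma 7.** Suppose that $v_k=0$ whenever $x_k=0$, and let $(f,b)$ be admissible for $(x,v)$. For every $\theta$,
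$$\sum_{ij}\ell(f_{ij}|b_i\kappa_{ij})=\theta\cdot v-H(\theta)+\sum_k(a_k-\mu_k)(1-b_k)+\sum_{ij}\ell(f_{ij}|b_jF_{ij}).\tag{5}$$

*Proof.* If $b_k<1$, then $v_k=0$, so the inflow and outflow of $f$ at $k$ are equal. If they are positive at some node with $b_k=0$, both sides of (5) are infinite.

Otherwise $b_ib_j>0$ whenever $f_{ij}>0$, and the difference of the two sums over edges is
$$\sum_{f_{ij}>0}f_{ij}\big[(\theta_j+\log b_j)-(\theta_i+\log b_i)\big]+\Lambda-a_0-\sum_kb_k(a_k-\mu_k).$$
The first sum equals $\sum_{k:\,b_k>0}v_k(\theta_k+\log b_k)=\theta\cdot v$. The remaining terms equal $-H(\theta)+\sum_k(a_k-\mu_k)(1-b_k)$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Let $\theta=\theta(r/T)$. By (2), $a\ge\mu$, so $H(\theta)=\mathcal H(\theta)$.

*Lower bound.* Any path $q$ has $\dot q_k=0$ almost everywhere on $\{q_k=0\}$. So (5) applies at almost every time, and its last two terms are nonnegative. For a path from $0$ to $r$ this gives
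$$\mathcal I_T(q)\ge\theta\cdot r-T\mathcal H(\theta).\tag{6}$$

*Uniqueness.* Suppose equality holds in (6). Then, for almost every $t$, a minimising pair $(f,b)$ has $f_{ij}=b_jF_{ij}$. For this flow,
$$\dot q=\sum_{ij}b_jF_{ij}(e_j-e_i)=R(ba)-\tilde\lambda .\tag{7}$$
Thus $s\mapsto q(T-s)$ solves (4), and it equals $z$ by Lemma 6.

*Attainment.* The vector $\hat y=T(a-d)$ is nonnegative by (2), and
$$\xi(T)+R\hat y=r+T\tilde\lambda-TRd=0 .$$
So $\hat y$ solves (1) at $s=T$. Hence $y(T)=\hat y$ and $z(T)=0$.

The path $q(t)=z(T-t)$ therefore goes from $0$ to $r$. Take $b$ from Lemma 6, at time $T-t$, and put $f_{ij}=b_jF_{ij}$. This pair is admissible by (4) and the computation in (7). Integrating (5) gives
$$\mathcal I_T(q)\le\theta\cdot r-T\mathcal H(\theta)+T\sum_k\frac{(a_k-\mu_k)(a_k-d_k)}{a_k}.$$
The last sum vanishes by (2). This proves (a) and (b).

*Shape.* Let $s_k=\max\{s\le T:y_k(s)=0\}$. Then $z_k=0$ on $[s_k,T]$. On $[0,s_k]$, the function $z_k=\xi_k-(Uy)_k$ is concave and nonnegative. So it is either identically zero, in which case take $t_k=T$, or positive on $(0,s_k)$, in which case take $t_k=T-s_k$.

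The sets $J(s)$ increase with $s$, so they take at most $K$ values other than $\{1,\dots,K\}$. On a piece where $J(s)=\{1,\dots,K\}$ we have $z=0$. This proves (c). ∎

### Proof of Theorem 2

At $\theta=\theta^*$, the traffic equations $\nu=\lambda+P^{\mathsf T}\nu$ give
$$a=\mu,\qquad a_0=\Lambda,\qquad \tilde\lambda_k=\nu_kp_{k0},\qquad U_{kl}=\nu_kp_{kl}/\nu_l .$$
So $\mathcal H(\theta^*)=0$, and the backward network is the dual network. Also $(R^{-1})_{kl}=\nu_kG_{kl}/\nu_l$ and $R^{-1}\tilde\lambda=\nu$. By (2),
$$\theta(v)=\theta^*\iff \nu_k+\nu_k\sum_lG_{kl}v_l/\nu_l\le\mu_k\quad\text{for all }k.\tag{8}$$
By Theorem 1, $V_T(r)\ge\theta^*\cdot r$, with equality exactly when $\theta(r/T)=\theta^*$.

(a) By (8), equality holds exactly when $T\ge T^*(r)$. Also $\theta(0)=\theta^*$, so $\mathcal H>0$ away from $\theta^*$. Hence
$$V_T(r)\le\theta(r/T)\cdot r\longrightarrow\theta^*\cdot r\qquad(T\to\infty).$$
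This proves both formulas for $V(r)$, even when $T^*(r)=\infty$.

(b) Now $\theta(v)\ne\theta^*$ for every $v\ge0$. In particular $\mathcal H(\theta(0))<0$, and $V_T(r)>\theta^*\cdot r$ for every $T$.

The continuous function $T\mapsto\mathcal H(\theta(r/T))$ is negative for large $T$. It is positive for small $T$, because $r/T\in\partial\mathcal H(\theta(r/T))$ and subgradients are bounded on the compact set $\{\mathcal H\le0\}$. So it vanishes at some $T_0$.

Put $\theta^\circ=\theta(r/T_0)$. Then $V_{T_0}(r)=\theta^\circ\cdot r$. On the other hand, $V_T(r)\ge\theta\cdot r$ for every $T$ and every $\theta$ with $\mathcal H(\theta)\le0$. This proves the formula for $V(r)$. It also shows that $T$ is optimal exactly when $\theta(r/T)=\theta^\circ$.

Suppose two values of $T$ were optimal. By (2) at $\theta^\circ$, we would have $(R^{-1}r)_k=0$ for every $k$ with $a_k>\mu_k$. Since $R^{-1}r\ge0$, condition (2) would then also hold with $v=0$. Thus $\theta^\circ=\theta(0)$, contradicting $\mathcal H(\theta(0))<0$. ∎

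## 5. Proof of Theorem 3

### 5.1. A random walk estimate

**Lemma 8.** Let $X$ be a continuous-time random walk from $0$ with jumps $e_j-e_i$, one for each edge, and with rates in a fixed compact subset of $(0,\infty)$. Suppose its drift is $v=x/t$, where $x\in\mathbb Z_+^K$ and $|x|\le Bt$. Put
$$p=\mathbb P\big(X(t)=x,\ X(s)\ge0\text{ for all }s\le t\big).$$
Then $p\ge t^{-C}$ for large $t$. If $\min_kv_k\ge\varepsilon$, then $p\ge c_\varepsilon t^{-K/2}$ for $t\ge t_\varepsilon$.

*Proof.* The jumps generate $\mathbb Z^K$, so the local central limit theorem holds uniformly for rates in compact sets. Thus $\max_w\mathbb P(X(s)=w)\le Cs^{-K/2}$. Also, for every $h$ there are $c_h,s_h>0$ such that lattice points $w$ satisfy
$$\mathbb P(X(s)=w)\ge c_hs^{-K/2}\qquad\text{if } s\ge s_h,\quad |w-sv|\le h\sqrt s .\tag{9}$$

For such $s$ and $w$, an exponential tilt of size $O(h/\sqrt s)$ gives a walk $X'$ with drift $w/s$ and the same bridges as $X$. After increasing $s_h$, the tilt changes each rate by a factor between $1/2$ and $2$.

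Apply the Markov property and the local limit theorem to $X'$. The first half of the bridge to $w$ then has density at most $C_0$ with respect to the first half of $X'$. The same holds for the increments of the second half. Doob's inequality gives
$$\mathbb P\Big(\sup_{u\le s}|X(u)-uw/s|>\omega\ \Big|\ X(s)=w\Big)\le C_1s/\omega^2 .\tag{10}$$
The constants $C_0,C_1$ do not depend on $h$.

We also use the following fact. Two points of $\mathbb Z_+^K$ at bounded distance are joined inside the orthant by a bounded number of jumps: add or remove customers one at a time along routes from or to $0$.

*Interior case.* In the first unit of time, go inside the orthant to $m\mathbf1$. Then take the bridge from $m\mathbf1$ to $x$ in time $t-1$. For large $t$, its tilted drift is at least $\varepsilon/2$ in each coordinate.

By the density bound and the exponential martingale inequality, the first half of this bridge leaves the orthant with probability at most $C_0Ke^{-c'_\varepsilon m}$. Fix $m$ so that this is below $1/4$. By (10), the second half leaves the orthant with probability $O(1/(\varepsilon^2t))$. Now (9) gives $p\ge c_\varepsilon t^{-K/2}$.

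*General case.* Fix $M\ge2$ with $C_1/M^2\le1/2$, take $h=3M$, and assume $s_h\ge1$. Write $t/2=2^n\sigma$ with $s_h\le\sigma<2s_h$. Consider the times
$$\sigma,\ 2\sigma,\ 4\sigma,\ \dots,\ t/2,\ \dots,\ t-4\sigma,\ t-2\sigma,\ t-\sigma .$$
For each such time $u$, put $\bar u=\min(u,t-u)$ and
$$\mathcal B_u=\{w\in\mathbb Z^K:\ M\sqrt{\bar u}\le w_k-uv_k\le2M\sqrt{\bar u}\ \text{ for all }k\}.$$

Let $u<u'$ be consecutive times and $s=u'-u$, so that $\{\bar u,\bar u'\}=\{s,2s\}$. For $w\in\mathcal B_u$ and $w'\in\mathcal B_{u'}$ we have $|w'-w-sv|\le3M\sqrt s$. Since $v\ge0$, all coordinates on the segment $[w,w']$ are at least $M\sqrt s$.

By (9) and (10), the walk goes from $w$ to $w'$ in time $s$ inside the orthant with probability at least $\frac12c_hs^{-K/2}$. Summing over $w'$ gives a positive constant. The first and last steps have bounded displacement and duration $\sigma$, so their probabilities are also bounded below. There are $O(\log t)$ steps, hence $p\ge t^{-C}$. ∎

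### 5.2. An exact representation

Let $\theta=\theta(x/t)$, and let $d$ be as in (2). By Lemma 5, $\theta$ ranges over a compact set. So $a_k$, $d_k$ and the nonzero $F_{ij}$ are bounded above and below, and all constants below are uniform.

Let $\tilde Q$ be the backward network started at $x$. Consider a trajectory of $Q$ from $0$ to $x$ on $[0,t]$, in which node $k$ is idle for total time $\iota_k$. Its density, and the density of its time reversal under $\tilde Q$, are
$$e^{-\Lambda t-\sum_k\mu_k(t-\iota_k)}\prod_{\rm jumps}\kappa_{ij}\qquad\text{and}\qquad e^{-a_0t-\sum_ka_k(t-\iota_k)}\prod_{\rm jumps}F_{ij}.$$
Since $\prod F_{ij}=e^{\theta\cdot x}\prod\kappa_{ij}$, their ratio is $\exp(-V_t(x)-\sum_k\delta_k\iota_k)$.

Construct $\tilde Q$ from three independent ingredients:

* Poisson arrival processes $A_k$ of rates $\tilde\lambda_k$;
* Poisson clocks $N_k$ of rates $a_k$;
* an i.i.d. list of routing instructions at each node.

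When clock $k$ rings and node $k$ is nonempty, one customer follows the next unused instruction. If the node is empty, the ring is *wasted*.

Let $D_k(s)$ count services and $Y_k=N_k-D_k$ count wasted rings. Let $\Phi_{lk}(n)$ be the number of the first $n$ instructions at $l$ that point to $k$. Then
$$\tilde Q_k(s)=x_k+A_k(s)+\sum_l\Phi_{lk}(D_l(s))-D_k(s).\tag{11}$$

Given $\tilde Q$, the $Y_k(t)$ are independent Poisson variables with means $a_k\iota_k$. Put $\zeta_k=\mu_k/a_k\in(0,1]$. Then $\mathbb E[\zeta_k^{Y_k(t)}\mid\tilde Q]=e^{-\delta_k\iota_k}$. Therefore, for $\omega\ge0$,
$$e^{V_t(x)}\,\mathbb P_0\big(Q(t)=x,\ \|Q-q_{t,x}\|\ge\omega\big)=\mathbb E\Big[\prod_k\zeta_k^{Y_k(t)};\ \tilde Q(t)=0,\ \|\tilde Q-z\|\ge\omega\Big].\tag{12}$$

Let $\mathcal G$ be the $\sigma$-field generated by the arrivals and the lists. With these fixed, we use the monotonicity and least action properties of this construction (compare [BF, BL]).

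1. *Adding rings can only increase $D(s)$.* Argue by induction over events. If $D'\ge D$ and $D_k'=D_k$ just before a common ring at $k$, then $\tilde Q'_k\ge\tilde Q_k$ by (11). So $D'\ge D$ persists.
2. *If $n\in\mathbb Z_+^K$ solves $n_k=x_k+A_k(t)+\sum_l\Phi_{lk}(n_l)$ for all $k$, then $D(t)\le n$.* Just before the first service that takes some $D_k$ above $n_k$, (11) would give $\tilde Q_k\le0$, which is impossible.

On $\{\tilde Q(t)=0\}$, the vector $D(t)$ solves the system in property 2, so it is the least solution. Call this least solution $D^\circ$, and put $D^\circ=0$ if there is none. Then $D^\circ$ is $\mathcal G$-measurable, and
$$Y(t)=N(t)-D^\circ\ge0\qquad\text{on }\{\tilde Q(t)=0\}.\tag{13}$$
Properties 1 and 2 also show that adding rings preserves the event $\{\tilde Q(t)=0\}$.

### 5.3. The upper bound

Put $\omega=u\sqrt t\le t$, and let $\chi\in(0,1]$ be a small constant. Let $\Omega_k$ be the event $\sup_{s\le t}|N_k(s)-a_ks|\ge\chi\omega$. Let $\Omega_0\in\mathcal G$ be the event that, for some $k,l$,
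$$\sup_{s\le t}|A_k(s)-\tilde\lambda_ks|\ge\chi\omega\qquad\text{or}\qquad\max_{n\le(a_l+1)t}|\Phi_{lk}(n)-nU_{kl}|\ge\chi\omega .$$

Outside $\Omega_0\cup\dots\cup\Omega_K$ we have $D_l(t)\le(a_l+1)t$. There, by (11), $(\tilde Q,Y)$ solves the reflection problem for an input within $C\chi\omega$ of $\xi$. By (3), for small enough $\chi$,
$$\{\|\tilde Q-z\|\ge\omega\}\subset\Omega_0\cup\dots\cup\Omega_K .\tag{14}$$

The exponential maximal inequalities for Poisson processes and Bernoulli sums give $\mathbb P(\Omega_i)\le Ce^{-cu^2}$. For $k\ge1$ we also have
$$\max_n\mathbb P(\Omega_k,\ N_k(t)=n)\le Ct^{-1/2}e^{-cu^2}.$$
Indeed, on $\Omega_k$ the centred increments reach $\chi\omega/2$ in absolute value in one half of $[0,t]$. The increment over the other half is independent, and its point masses are at most $Ct^{-1/2}$.

Since $1-\zeta_k=\delta_k/a_k$, these two bounds give, for every integer $m$,
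$$\mathbb E\big[\zeta_k^{N_k(t)-m};\ N_k(t)\ge m,\ \Omega_k\big]\le Ce^{-cu^2}\min\Big(1,\frac1{(1-\zeta_k)\sqrt t}\Big)\le\frac{C'e^{-cu^2}}{1+\delta_k\sqrt t}.$$
The same estimate holds with both $\Omega_k$ and $e^{-cu^2}$ deleted.

Insert (13) and (14) into (12) and condition on $\mathcal G$. The clocks are independent of each other and of $\mathcal G$. So each of the $K+1$ resulting terms is at most $C\Delta(t,x)e^{-cu^2}$. This proves (a).

### 5.4. The lower bounds

For bounded $t$, (b) and (c) follow from irreducibility, since $V_t\ge0$ and $\Delta\le1$. So let $t$ be large. Put
$$g(n)=\mathbb P\big(\tilde Q(t)=0\mid\mathcal G,\ N(t)=n\big),\qquad \pi_m(n)=e^{-m}m^n/n!\,.$$
Given $N(t)$, the ring times are independent and uniform. Hence $g$ does not depend on the clock rates, and it is nondecreasing in $n$ by §5.2. By (12) and (13),
$$e^{V_t(x)}\mathbb P_0(Q(t)=x)\ge\mathbb E\Big[g(D^\circ)\prod_k\sum_{n\ge0}\zeta_k^n\,\pi_{a_kt}(D_k^\circ+n)\Big].$$

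We may replace $a_k$ by $d_k$ in this bound. Indeed, by (2), either $a_k=d_k$, or $d_k<a_k$ and $\zeta_k=1$. In the second case the sum is a Poisson tail, which increases with the mean. Thus
$$e^{V_t(x)}\mathbb P_0(Q(t)=x)\ge\mathbb E\Big[g(D^\circ)\prod_k\sum_{n\ge0}\zeta_k^n\,\pi_{d_kt}(D_k^\circ+n)\Big].\tag{15}$$

Keeping only the terms $n=0$ gives
$$p:=\mathbb E\Big[g(D^\circ)\prod_k\pi_{d_kt}(D_k^\circ)\Big].$$
This is the probability that the backward network, with its clocks slowed to rates $d_k$, is empty at time $t$ and has wasted no ring.

Put $\beta_k=d_k/a_k$ and $\beta_0=1$. Until its first wasted ring, the slowed network is a random walk with jumps $e_i-e_j$ at rates $\beta_jF_{ij}$. A wasted ring corresponds exactly to a jump out of the orthant. After reversing time, $p$ is the probability in Lemma 8 for the walk with jumps $e_j-e_i$ at these rates. By (7), that walk has drift $Rd-\tilde\lambda=x/t$. Lemma 8 now proves (b).

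For (c), Lemma 8 gives $p\ge c_\varepsilon t^{-K/2}$. The two-halves argument of §5.3, with Chebyshev's inequality, gives
$$\pi_{d_kt}(m)\le CM^{-2}t^{-1/2}\qquad\text{for }m>d_kt+M\sqrt t .$$
So, for a large constant $M$ depending on $\varepsilon$, the event $\{D_k^\circ\le d_kt+M\sqrt t\text{ for all }k\}$ contributes at least $p/2$ to the expectation defining $p$. On this event, for $0\le n\le\sqrt t$,
$$\frac{\pi_{d_kt}(D_k^\circ+n)}{\pi_{d_kt}(D_k^\circ)}\ge\Big(1+\frac{M+1}{d_k\sqrt t}\Big)^{-\sqrt t}\ge e^{-(M+1)/d_k}.$$
Also $\sum_{0\le n\le\sqrt t}\zeta_k^n\ge c\sqrt t/(1+\delta_k\sqrt t)$. Hence the right side of (15) is at least
$$c'_\varepsilon\,p\,t^{K/2}\Delta(t,x)\ge c''_\varepsilon\,\Delta(t,x).$$
This proves (c). ∎

## 6. Proof of Theorem 4

We use face-dependent momenta obtained by harmonic extension, as in [P19, IT], but with boundary values $\theta^*/2$. For $b\in[0,1]^K$ define the convex function
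$$H_b(\eta)=\sum_{ij}b_i\kappa_{ij}(e^{\eta_j-\eta_i}-1),\qquad b_0=1,\quad\eta_0=0 .$$

Put $\phi_k=\rho_k^{-1/2}-1>0$. For $S\subset\{1,\dots,K\}$, let $w^S$ be the unique vector with $w^S=\phi$ on $S$ and $(I-P)w^S=0$ off $S$. It is nonnegative. Set $\eta^S_k=\log(1+w^S_k)$. Then $\eta^S\ge0$, $\eta^\emptyset=0$, and $\eta^S=\theta^*/2$ on $S$.

**Lemma 9.** If $S\ne\emptyset$ and $b=1$ on $S$, then $H_b(\eta^S)\le-\gamma$.

*Proof.* Define $\mathcal E(w,g)=\sum_k\nu_k((I-P)w)_k\,g_k$. The traffic equations give, with $g_0=0$,
$$\sum_k\nu_k((I-P)g)_k=\lambda\cdot g,\qquad 2\mathcal E(g,g)=\sum_k\lambda_kg_k^2+\sum_{k,j}\nu_kp_{kj}(g_k-g_j)^2\ge0 .\tag{16}$$

Write $w=w^S$. We have $\mu_k/(1+\phi_k)=\nu_k(1+\phi_k)$, and $(I-P)w$ vanishes off $S$. Therefore
$$H_b(\eta^S)=\sum_k((I-P)w)_k\Big(\nu_k-\frac{b_k\mu_k}{1+w_k}\Big)=-\mathcal E(w,w).$$

Choose $m\in S$ with $\phi_m$ smallest. Let $h_l$ be the probability that the routing chain started at $l$ ever visits $S$, counting time $0$. Then $h=1$ on $S$, $(I-P)h\ge0$, and $(I-P)h=0$ off $S$. Write $w=\phi_mh+g$. Then $g\ge0$ on $S$ and $(I-P)g=0$ off $S$, so $g\ge0$ everywhere.

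Consequently $\mathcal E(h,g)\ge0$. By (16), $\mathcal E(g,h)=\lambda\cdot g\ge0$, $\mathcal E(g,g)\ge0$ and $\mathcal E(h,h)=\lambda\cdot h$. Finally, $h_l$ is at least the probability $G_{lm}/G_{mm}$ of visiting $m$. Hence
$$\mathcal E(w,w)\ge\phi_m^2\,\lambda\cdot h\ge\frac{\phi_m^2\nu_m}{G_{mm}}=\frac{(\sqrt{\mu_m}-\sqrt{\nu_m})^2}{G_{mm}}\ge\gamma .\qquad∎$$

**Proof of (a).** Let $x\ne0$ have support $S$, and let $v$ vanish off $S$. Apply the inequality $\ell(f|g)\ge fs-g(e^s-1)$ to each edge, with $s=\eta_j^S-\eta_i^S$. Every admissible pair then costs at least
$$\eta^S\cdot v-H_b(\eta^S)\ge\tfrac12\theta^*\cdot v+\gamma .$$
On $\{q=0\}$ we have $\dot q=0$ almost everywhere and $L\ge0$. Integration proves (a).

**Proof of (b).** A path has zero cost exactly when the flow $f_{ij}=b_i\kappa_{ij}$ is admissible for some $b$ at almost every time. By Lemma 6 for the original network, the only such path from $x$ is the fluid path. Resting at $0$ has zero cost: take $b=\rho$. By (a), the fluid path reaches $0$ by time $\theta^*\cdot x/(2\gamma)$, and it then stays there.

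For $r\ne0$, the path $q_{T^*(r),r}$ costs $\theta^*\cdot r$. It is away from the origin at all positive times, by the minimality of $T^*(r)$. So (a) gives $T^*(r)\le\theta^*\cdot r/(2\gamma)$. The path described in (b) therefore fits in $[0,T]$, and it costs $\theta^*\cdot r$.

Now take any path from $x$ to $r$ of cost at most $\theta^*\cdot r$. By (a), its time away from the origin is at most $\theta^*\cdot(x+r)/(2\gamma)<T$. So it is at $0$ at some time $\tau\in(0,T)$.

Its part after $\tau$ costs at least $\theta^*\cdot r$. Thus its part before $\tau$ has zero cost and is the fluid path. Its part after $\tau$ is $q_{T-\tau,r}$, with $T-\tau\ge T^*(r)$. By the uniqueness in Theorem 1, this is a rest followed by $q_{T^*(r),r}$.

**Proof of (c).** We combine the momenta $\eta^S$ into one Lyapunov function by averaging over thresholds. Smoothing face-dependent momenta is also the idea behind the subsolutions of [DuW]. Fix an integer $M\ge1$. For $x\in\mathbb Z_+^K$ put
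$$S(x,s)=\{k:x_k\ge s\},\qquad Z=\sum_{s=1}^M\frac1s,\qquad \bar\eta(x)=\frac1Z\sum_{s=1}^M\frac{\eta^{S(x,s)}}s,\qquad W(x)=\bar\eta(x)\cdot x\ge0 .$$

For a jump $x\to x'$,
$$W(x')-W(x)=\bar\eta(x)\cdot(x'-x)+\frac1Z\sum_{s=1}^M\frac{(\eta^{S(x',s)}-\eta^{S(x,s)})\cdot x'}s .$$
The sets $S(x,s)$ and $S(x',s)$ differ for at most two values of $s$. For each such $s$, the two momenta agree on $S(x,s)\cap S(x',s)$, and $x'_k\le s$ for every $k$ outside this intersection. So the last term is at most $C/Z$ in absolute value, with $C$ independent of $M$ and $x$.

Let $\mathcal L$ be the generator of $Q$, and put $b_k=\mathbf 1_{\{x_k>0\}}$. If $|x|\ge M$, each $S(x,s)$ with $1\le s\le M$ is a nonempty subset of the support of $x$. The vectors $\bar\eta(x)$ are uniformly bounded. Convexity of $H_b$ and Lemma 9 therefore give
$$e^{-W(x)}\mathcal Le^{W}(x)\le H_b(\bar\eta(x))+C'/Z\le-\gamma+C'/Z .$$

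Take $E=\{x:|x|<M\}$. The process $\exp\{W(Q(t))+(\gamma-C'/Z)t\}$, stopped at $\tau_E$, is a supermartingale. Since $W\ge0$,
$$\mathbb P_x(\tau_E>t)\le e^{W(x)}e^{-(\gamma-C'/Z)t}\qquad(x\notin E).$$
Thus $\log r_e^*\le-\gamma+C'/Z$. Letting $M\to\infty$ gives $\log r_e^*\le-\gamma$. The reverse inequality is [IT, Theorem 3]. ∎

## References

[AD] R. Atar, P. Dupuis, Large deviations and queueing networks: methods for rate function identification, *Stochastic Process. Appl.* 84 (1999).

[AHT] V. Anantharam, P. Heidelberger, P. Tsoucas, Analysis of rare events in continuous time Markov chains via time reversal and fluid approximation, IBM Research Report RC 16280 (1990).

[BF] F. Baccelli, S. Foss, Ergodicity of Jackson-type queueing networks, *Queueing Systems* 17 (1994).

[BL] B. Bond, L. Levine, Abelian networks I. Foundations and examples, *SIAM J. Discrete Math.* 30 (2016).

[C] J. Collingwood, *Path properties of rare events*, PhD thesis, University of Ottawa (2015).

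[CM] H. Chen, A. Mandelbaum, Discrete flow networks: bottleneck analysis and fluid approximations, *Math. Oper. Res.* 16 (1991).

[DW] A. B. Dieker, J. Warren, Series Jackson networks and non-crossing probabilities, arXiv:0808.0513.

[DuW] P. Dupuis, H. Wang, Importance sampling for Jackson networks, *Queueing Systems* 62 (2009).

[GM] J. B. Goodman, W. A. Massey, The non-ergodic Jackson network, *J. Appl. Probab.* 21 (1984).

[HR] J. M. Harrison, M. I. Reiman, Reflected Brownian motion on an orthant, *Ann. Probab.* 9 (1981).

[I00] I. Ignatiouk-Robert, Large deviations of Jackson networks, *Ann. Appl. Probab.* 10 (2000).

[I06] I. Ignatiouk-Robert, On the spectrum of Markov semigroups via sample path large deviations, arXiv:math/0411221.

[IT] I. Ignatiouk-Robert, D. Tibi, Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks, arXiv:1206.3066.

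[MR] K. Majewski, K. Ramanan, How large queue lengths build up in a Jackson network, preprint (2008).

[Po] S. Popov, Recurrence and transience of open Jackson networks with balanced nodes, arXiv:2609.31183.

[P07] A. A. Puhalskii, The action functional for the Jackson network, *Markov Process. Related Fields* 13 (2007).

[P19] A. A. Puhalskii, The geometry of big queues, *Problemy Peredachi Informatsii* 55:2 (2019); arXiv:1811.09764. Theorem numbers refer to the arXiv version.

[P25] A. A. Puhalskii, On large queue lengths in generalised Jackson networks, arXiv:2512.19098.

[P26] A. A. Puhalskii, Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks, arXiv:2611.12283.

[SW] A. Shwartz, A. Weiss, Induced rare events: analysis via large deviations and time reversal, *Adv. Appl. Probab.* 25 (1993).
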